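\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Normal forms around sources and sinks]{Normal forms around Lagrangian sources and sinks, and around submanifolds of radial points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\II}{\mathcal I}
\newcommand{\GG}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\dist}{dist}

\begin{document}

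\begin{abstract}
We give a microlocal normal form along the whole of a conic Lagrangian source or sink, for pseudodifferential operators whose Hamilton vector field need not be radial there. We find the complete invariants of this normal form, and we determine exactly which flows on a nondegenerate source or sink always admit it. We also give a normal form around nonresonant submanifolds of radial points of every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a classical pseudodifferential operator with real principal symbol $p$. Haber \cite{Ha} proved that if the Hamilton vector field $H_p$ is radial and nonzero on a conic Lagrangian $\Lambda\subset\{p=0\}$, then near each point of $\Lambda$ the operator is microlocally equivalent to $zD_z+p_0(y)$.

This paper removes the assumption that $H_p$ is radial, and makes the normal form global along $\Lambda$. We ask that $\Lambda$ have compact base and that the frequency be strictly monotone along the bicharacteristics in $\Lambda$. These bicharacteristics then form a closed manifold $Y$, on which the fiber dilations induce a vector field $V$. The radial case is $V=0$. Our normal form is
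\[
zD_z+\tfrac1iV+a(y)
\]
on $\R_z\times Y$. It holds whenever the Lyapunov exponents of $V$ lie in $[0,\frac12)$, and the pair $(V,a)$, up to diffeomorphism and gauge, is then a complete invariant. Both ends of the interval are sharp. In particular, for every $V$ with a negative exponent, however small, some operators have no such normal form. Throughout the range of nondegenerate sources and sinks we give a necessary and sufficient condition on $V$. We also remove Haber's other geometric assumption, by giving a local normal form around a nonresonant submanifold of radial points of any dimension.

Lagrangians of radial points appear in the scattering theory of Melrose \cite{Me}, and were studied microlocally by Haber and Vasy \cite{HV}. Galkowski and Zworski \cite{GZ} used Haber's normal form to prove analytic regularity. Sources and sinks with a nontrivial internal flow are needed in Vasy's treatment of rotating black holes \cite{Va}. They also describe the wave attractors studied by Colin de Verdi\`ere and Saint-Raymond \cite{CS}, Dyatlov and Zworski \cite{DZ}, and Wang \cite{Wa}.

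\section{Background and statement of results}

All pseudodifferential and Fourier integral operators are classical. They need only be defined microlocally near the cone under discussion; this applies in particular to negative powers of $D_z=\frac1i\partial_z$. We write $p$ for the homogeneous principal symbol of $P\in\Psi^m(X)$, and
\[
H_p=\partial_\xi p\cdot\partial_x-\partial_xp\cdot\partial_\xi=\{p,\cdot\},\qquad R=\xi\cdot\partial_\xi .
\]
A point is \emph{radial} if $H_p$ is a multiple of $R$ there. The \emph{base} of a cone in $T^*X\setminus o$ is its image in $S^*X$. We fix a positive density on $X$, so that the subprincipal symbol $\sub P$ is defined.

\begin{define}\label{def:equiv}
Let $\Gamma\subset T^*X\setminus o$ and $\Gamma'\subset T^*X'\setminus o$ be cones with compact bases. Then $P\in\Psi^m(X)$ along $\Gamma$ is \emph{equivalent} to $P'\in\Psi^{m'}(X')$ along $\Gamma'$ if
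\[
\WF'(P-EFP'F^{-1})\cap\Gamma=\emptyset
\]
for some $E$ and $F$ of the following kind.
\begin{itemize}
\item $E\in\Psi^{m-m'}(X)$ is elliptic on $\Gamma$.
\item $F$ is an elliptic Fourier integral operator of order $0$, with microlocal parametrix $F^{-1}$. It quantizes a homogeneous symplectomorphism $\chi$ defined near $\Gamma'$ with $\chi(\Gamma')=\Gamma$.
\end{itemize}
\end{define}

For single rays this is the equivalence at a point used in \cite{Ha}.

\subsection{Previous results on normal forms}

Guillemin and Schaeffer \cite{GS} treated a nonresonant isolated ray of radial points. Hassell, Melrose, and Vasy \cite{HMV} allowed resonances, in the scattering setting. Haber \cite{Ha} treated the opposite extreme, a Lagrangian of radial points. In the analytic category, the local theory goes back to Oshima \cite{Os}.

The closest result with an internal flow is due to Colin de Verdi\`ere and Saint-Raymond \cite[Section 6]{CS}; see also \cite{CdV}. They give a normal form for self-adjoint operators on surfaces along a hyperbolic closed orbit. In our terms, $Y$ is a circle and $V$ has no zeros.

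There are related results in classical dynamics. When $V=0$, the global statement for principal symbols amounts to Nagano's characterization of the canonical one-form \cite{Na}. Calleja, Celletti, and de la Llave \cite{CCL} linearize conformally symplectic systems near quasiperiodic Lagrangian tori.

\subsection{Lagrangian sources and sinks}

Let $\dim X=n\ge2$. We write $P\in\cS^m(X,\Lambda)$ if
\begin{itemize}
\item $P\in\Psi^m(X)$ has real principal symbol $p$,
\item $\Lambda\subset\{p=0\}$ is a conic Lagrangian whose base is a closed connected manifold, and
\item $H_p\zeta\ne0$ on $\Lambda$ for some smooth positive function $\zeta$, homogeneous of degree $1$.
\end{itemize}
After multiplying $P$ by an elliptic operator we may assume that $m=1$ and $H_p\zeta=-\zeta$ on $\Lambda$. Put $Y=\Lambda\cap\{\zeta=1\}$. The field $H_p$ is tangent to $\Lambda\cong Y\times(0,\infty)_\zeta$, so
\[
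H_p|_\Lambda=V-\zeta\partial_\zeta
\]
for a vector field $V$ on $Y$. We call $V$ the \emph{reduced field} of $P$, and write $\phi_t$ for its flow. Each bicharacteristic in $\Lambda$ meets $Y$ exactly once. Thus $Y$ is the space of these bicharacteristics, and dilation by $e^t$ acts on it by $\phi_t$. Up to diffeomorphism, $(Y,V)$ therefore depends only on the equivalence class of $P$.

Using any metric on $Y$, define
\[
\lambda_\pm=\lim_{t\to+\infty}\frac1t\log\max_Y\|d\phi_{\pm t}\|.
\]
The limits exist by subadditivity, and are nonnegative because $Y$ has finite volume. The extreme Lyapunov exponents of $V$ are $\lambda_+$ and $-\lambda_-$. We will see in Section~\ref{sect:further} that $\lambda_+<1$ says exactly that the base of $\Lambda$ is exponentially repelling in $S^*X$, or attracting if the sign of $P$ is reversed. In other words, $\Lambda$ is a \emph{nondegenerate source or sink}. In this case we set
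\[
N=\lfloor(1-\lambda_+)^{-1}\rfloor .
\]

On $\R_z\times Y_y$, with dual variables $(\zeta,\eta)$, a \emph{model} is an operator
\[
P_{V,a}=zD_z+\tfrac1iV+a(y),\qquad a\in C^\infty(Y;\C),
\]
considered along $\Lambda_0=\{z=0,\ \eta=0,\ \zeta>0\}$. Its reduced field is $V$.

Let $\PP_k$ be the space of smooth functions on $T^*Y$ which are homogeneous polynomials of degree $k$ in the fiber variable $\theta$. Equivalently, these are the smooth sections of $S^kTY\otimes\C$. Put $v=\langle V,\theta\rangle\in\PP_1$. The flow of $H_v$ is the cotangent lift $\hat\phi_t$ of $\phi_t$, and $H_v$ acts on $\PP_k$ as the Lie derivative $\LL_V$.

\begin{define}
The field $V$ is \emph{rigid} if every operator in a class $\cS^m(X,\Lambda)$ with reduced field $V$ is equivalent along $\Lambda$ to a model. It is \emph{nonresonant} if $\LL_V+j$ maps $\PP_k$ onto itself for all integers $j\ge1$ and $0\le k\le j+1$.
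\end{define}

\subsection{Statement of results}

\begin{thm}\label{thm:normal}
Let $P\in\cS^m(X,\Lambda)$ have reduced field $V$.
\begin{enumerate}
\item If $\lambda_-=0$ and $\lambda_+<\frac12$, then $P$ along $\Lambda$ is equivalent to $P_{V,a}$ along $\Lambda_0$ for some $a$.
\item If $\lambda_-=0$ and $\lambda_+<1$, then $P$ is equivalent to
\[
P_{V,a}+\sum_{k=2}^NA_k(y,D_y)D_z^{1-k},
\]
where $A_k$ is a differential operator of order $k$ on $Y$ with real principal symbol.
\end{enumerate}
Moreover, two arbitrary models $P_{V,a}$ and $P_{V',a'}$ are equivalent if and only if there are a diffeomorphism $g:Y\to Y'$ and a nowhere vanishing $u\in C^\infty(Y;\C)$ with
\begin{equation}\label{gauge}
g_*V=V',\qquad g^*a'=a-iu^{-1}Vu .
\end{equation}
\end{thm}

When $V=0$, a single Fourier integral operator thus gives Haber's normal form along all of $\Lambda$, and $p_0$ is unique up to diffeomorphism. Part (1) also covers every isometric flow, with no Diophantine condition. The next theorem shows that the hypotheses are sharp.

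\begin{thm}\label{thm:sharp}
Let $V$ be a smooth vector field on a closed connected manifold $Y$.
\begin{enumerate}
\item If $V$ is nonresonant, then it is rigid. If $V$ is rigid, then $\lambda_-=0$ and $\LL_V+k-1$ maps $\PP_k$ onto itself for every $k\ge2$.
\item If $\lambda_+<1$, the following are equivalent:
\begin{itemize}
\item $V$ is rigid;
\item $V$ is nonresonant;
\item $\lambda_-=0$, and $\LL_V+k-1$ maps $\PP_k$ onto itself for $2\le k\le N$.
\end{itemize}
In particular, when $\lambda_+<\frac12$, the field $V$ is rigid if and only if $\lambda_-=0$.
\item Suppose $\lambda_+<1$ and $\lambda_->0$. For every $k>N$ there is a real $f\in\PP_k$ such that no operator with principal symbol $\zeta\bigl(z+(v+f)(y,\eta/\zeta)\bigr)$ is equivalent along $\Lambda_0$ to a model.
\item With no assumption on $\lambda_\pm$, the field $V$ is nonresonant if and only if $V\oplus0$ on $Y\times S^1$ is rigid.
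\end{enumerate}
\end{thm}

Section~\ref{sect:obstruction} ends with a nonrigid field having $\lambda_-=0$ and $\lambda_+=\frac12$. Outside the range of nondegenerate sources and sinks, that is, for $\lambda_+\ge1$, we do not know whether the circle factor in (4) can be omitted.

We turn to radial sets of other dimensions. Let $p$ be real, and let $\Gamma\subset\{p=0\}$ be a conic submanifold of dimension $d+1$ on which $H_p$ is radial and nonzero. Such a $\Gamma$ is isotropic, so $d'=n-1-d\ge0$. Normalize $P$ to have order $1$ and $H_p=-R$ on $\Gamma$. The field induced by $H_p$ on the base of $\{p=0\}$ vanishes on the base of $\Gamma$. Its linearization has $d$ eigenvalues $0$, $d$ eigenvalues $1$, and $2d'$ further eigenvalues $\nu=(\nu_1,\dots,\nu_{2d'})$. These facts are checked in Section~\ref{sect:radial}.

\begin{thm}\label{thm:radial}
Let $q\in\Gamma$. Suppose that, at the points of $\Gamma$ near $q$,
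\begin{equation}\label{nonres}
j+\gamma\cdot\nu\ne1\quad\text{for all }j\in\Z_{\ge0},\ \gamma\in\Z_{\ge0}^{2d'}\text{ with }2j+|\gamma|\ge3 .
\end{equation}
Then $P$ at $q$ is equivalent to
\[
zD_z+\sum_{k,l}\Bigl(a_{kl}(y)x_kx_lD_z+b_{kl}(y)x_kD_{x_l}+c_{kl}(y)D_{x_k}D_{x_l}D_z^{-1}\Bigr)+a(y)
\]
on $\R_z\times\R^d_y\times\R^{d'}_x$, at the covector $dz$ over the origin. All coefficients are smooth, and $a_{kl},b_{kl},c_{kl}$ are real.
\end{thm}

For $d'=0$, condition \eqref{nonres} is automatic and this is Haber's theorem. For $d=0$ it is the normal form of Guillemin and Schaeffer. If all $\operatorname{Re}\nu_k>0$, only finitely many conditions can fail near $q$, so it suffices to check \eqref{nonres} at $q$.

All of our normal forms come from one statement. Let $P\in\Psi^1(X)$ have real principal symbol $p$, with $H_p$ tangent to a conic submanifold $\Gamma$ of positive codimension and with base $L$. We allow two cases.
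\begin{itemize}
\item \emph{Global case:} $L$ is a closed manifold, and $K=L$.
\item \emph{Local case:} $H_p$ is radial on $\Gamma$, and $K$ is a point of $L$.
\end{itemize}
Fix a tubular neighborhood $M$ of $L$ in $S^*X$. Let $\II^k_m$ consist of the smooth functions on the cone over $M$ which are homogeneous of degree $m$ and vanish to order $k$ on $\Gamma$. Then $H_p$ acts on $\GG^k_m=\II^k_m/\II^{k+1}_m$. Fix an integer $k_0\ge3$, or $k_0\ge2$ if $\Gamma$ is Lagrangian. Call a pair of integers $(m,k)$ \emph{admissible} if
\[
m=1,\ k\ge k_0,\qquad\text{or}\qquad m=0,\ k\ge1,\qquad\text{or}\qquad m<0,\ k\ge0 .
\]

\begin{thm}\label{thm:det}
Suppose that $H_p$ maps $\GG^k_m$ onto itself for every admissible pair. Let $P'\in\Psi^1(X)$ have real principal symbol $p'$, with $p'-p\in\II^{k_0}_1$ and $\sub P'=\sub P$ on $\Gamma$. Then $P$ and $P'$ are equivalent along the cone over $K$, and one may take $E=\Id$.
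\end{thm}

Section~\ref{sect:principal} proves Theorem~\ref{thm:det}. As in \cite{GS,Ha}, we solve first in formal power series, then remove a flat error, and treat lower-order terms last. For the principal symbol we use the deformation method, as in Banyaga, de la Llave, and Wayne \cite{BLW}. No hyperbolicity is assumed: formal solvability itself supplies an indefinite quadratic Lyapunov function, of the kind used by Lewowicz \cite{Le}, and this is enough to remove the flat error. Section~\ref{sect:forms} deduces Theorems~\ref{thm:normal} and~\ref{thm:radial}. Section~\ref{sect:obstruction} proves Theorem~\ref{thm:sharp}. Its main step shows that a negative exponent always obstructs the smooth solvability of a transport equation on $Y$.

\subsection{Further background}\label{sect:further}

We use three standard facts about operators.

First, a homogeneous symplectomorphism defined near a cone with compact base has an elliptic quantization there. Indeed, the Maslov bundle is trivial as a complex line bundle, because its transition functions are powers of $i$ whose exponents form an integer cocycle \cite[Chapter 3]{Ho1}.

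Second, such a quantization maps classical Lagrangian distributions to classical Lagrangian distributions. It acts on principal symbols by pushforward and multiplication by a nonvanishing homogeneous factor \cite[Section 25.2]{Ho2}.

Third, if $A$ and $B$ have principal symbols $a$ and $b$, the Weyl calculus \cite[Section 18.5]{Ho2} gives
\begin{equation}\label{comm}
\sigma(i[B,A])=\{b,a\},\qquad \sub(i[B,A])=\{b,\sub A\}+\{\sub B,a\}.
\end{equation}

Now let $P\in\cS^1(X,\Lambda)$ be normalized as above. By the Legendrian neighborhood theorem \cite[Section 2.5]{Ge}, a neighborhood of the base of $\Lambda$ is contactomorphic to a neighborhood of the zero section of $J^1Y$. Lifting and quantizing this map, we may assume that $X=\R\times Y$ and $\Lambda=\Lambda_0$. After multiplying $z$ by a positive function of $y$, the given function $\zeta$ agrees on $\Lambda_0$ with the variable dual to $z$. Then $\partial_zp=\zeta$ on $\Lambda_0$. By the implicit function theorem, after multiplying by an elliptic factor equal to $1$ on $\Lambda_0$, we have
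\begin{equation}\label{prenormal}
p=\zeta\bigl(z+h(y,\theta)\bigr),\qquad\theta=\eta/\zeta,\qquad h=v+O(|\theta|^2).
\end{equation}
In the coordinates $(y,\theta,z,\zeta)$,
\begin{equation}\label{hamilton}
H_p=-\zeta\partial_\zeta+(z+h-\theta\cdot\partial_\theta h)\partial_z+\theta\cdot\partial_\theta+H_h,
\end{equation}
where $H_h$ is taken on $T^*Y$.

At time $-t$, the linearized flow therefore acts on the normal variables by $(z,\theta)\mapsto e^{-t}(z,\hat\phi_{-t}\theta)$. This contracts exponentially exactly when $\lambda_+<1$. Formula \eqref{hamilton} also shows that
\begin{equation}\label{graded}
\GG^k_m=\bigoplus_{l=0}^k\zeta^mz^{k-l}\PP_l,\qquad H_p\text{ acts on each }\PP_l\text{ as }\LL_V+k-m .
\end{equation}

\section{Principal symbol argument}\label{sect:principal}

Throughout this section we assume the hypotheses of Theorem~\ref{thm:det}. Put $\dot p=p'-p$ and $p_s=p+s\dot p$ for $0\le s\le1$. Then
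\begin{equation}\label{raise}
H_{\dot p}\,\II^k_m\subset\II^{k+1}_m .
\end{equation}
If $k_0\ge3$, this holds because $H_{\dot p}$ vanishes to second order on $\Gamma$. If $\Gamma$ is Lagrangian and $k_0=2$, then $H_{\dot p}$ is locally a sum of fields $fH_g$ with $f$ and $g$ vanishing on $\Gamma$, and each such $H_g$ is tangent to $\Gamma$.

\begin{lem}\label{lem:formal}
Let $(m,k)$ be admissible and $f\in\II^k_m$. There is a smooth family $b_s\in\II^k_m$ with $H_{p_s}b_s-f\in\II^\infty_m$.
\end{lem}

\begin{proof}
Suppose that the remaining error is a polynomial in $s$ with coefficients in $\II^l_m$, where $l\ge k$. By surjectivity on $\GG^l_m$, each coefficient lies in $H_p\II^l_m+\II^{l+1}_m$. By \eqref{raise}, we can thus add to $b_s$ a polynomial with coefficients in $\II^l_m$ so that the new error has coefficients in $\II^{l+1}_m$. Borel's lemma along $[0,1]\times L$ sums these corrections.
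\end{proof}

The next lemma removes the error, on a neighborhood independent of the data.

\begin{lem}\label{lem:flat}
There is a neighborhood $U$ of $K$ in $M$ with the following property. For every $m$ and every smooth family $f_s\in\II^\infty_m$, there is a smooth family $b_s\in\II^\infty_m$ with $H_{p_s}b_s=f_s$ over $U$.
\end{lem}

\begin{proof}
Let $Z_s$ be the field on $M$ induced by $H_{p_s}$, and let $\rho$ be a Euclidean norm on the fibers of the tubular neighborhood. Since $(0,2)$ is admissible, there is a real $G\in\II^2_0$ with $Z_0G=3\rho^2$ modulo $\II^3_0$. By \eqref{raise}, the same holds for every $Z_s$. Also $Z_s\rho^2=O(\rho^2)$. Put $G_\tau=G+\tau\rho^2$. For some $\epsilon>0$ and some compact neighborhood $U_2$ of $K$, we then have
\begin{equation}\label{escape}
Z_sG_\tau\ge\rho^2\quad\text{on }U_2,\qquad|\tau|\le2\epsilon,\quad0\le s\le1 .
\end{equation}
Choose a smooth $\beta\ge0$ supported in $U_2$ and equal to $1$ on a neighborhood $U_1$ of $K$. Let $\Phi_t$ be the complete homogeneous flow of $-\beta H_{p_s}$, and $\psi_t$ its projection to $M$.

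We claim that there are $c,C>0$ and a neighborhood $U\subset U_1$ of $K$ such that
\begin{equation}\label{decay}
x\in U,\quad t\ge0,\quad G_\epsilon(\psi_tx)\ge0\quad\Longrightarrow\quad\rho(\psi_tx)\le Ce^{-ct}\rho(x).
\end{equation}
By \eqref{escape}, $G_\epsilon$ is nonincreasing along $\psi_t$, so it is nonnegative on the whole orbit segment. On that segment $\epsilon\rho^2\le G_{2\epsilon}\le C\rho^2$. As long as the segment stays in $U_1$, we get
\[
\tfrac{d}{dt}G_{2\epsilon}\le-\rho^2\le-C^{-1}G_{2\epsilon},
\]
which gives the bound in \eqref{decay}. For small $U$, this bound prevents the segment from leaving $U_1$. In the global case that is immediate. In the local case $|Z_s|\le C\rho$, so the length of the segment is $O(\rho(x))$. This proves the claim.

Choose a smooth $\vartheta$ equal to $0$ on $(-\infty,-\epsilon]$ and to $1$ on $[\epsilon,\infty)$. Since $f_s$ is flat on $\Gamma$, both
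\[
f^+=\vartheta(G/\rho^2)f_s,\qquad f^-=f_s-f^+
\]
are smooth and flat on $\Gamma$. Over $U$, put
\[
b^+=\int_0^\infty f^+\circ\Phi_t\,dt .
\]
We estimate on a fixed section of the cone. By Gronwall's inequality, the derivatives of order at most $r$ in $(s,x)$ of $\psi_t$, and of the $m$th power of the dilation factor of $\Phi_t$, are $O(e^{C_rt})$. The function $f^+$ vanishes on the open set $\{G_\epsilon<0\}$. By \eqref{decay} and flatness, all its derivatives at $\psi_tx$ are therefore $O(e^{-lct}\rho(x)^l)$ for every $l$.

It follows that the integral converges with all derivatives and is flat on $\Gamma$. Integrating $\partial_t(f^+\circ\Phi_t)=-\beta H_{p_s}(f^+\circ\Phi_t)$ gives $H_{p_s}b^+=f^+$ over $U$. The same argument with $-p_s$ and $-G$ treats $f^-$. Finally, we multiply the sum of the two solutions by a fixed cutoff and shrink $U$.
\end{proof}

Together, the lemmas solve $H_{p_s}b_s=f$ over $U$, with $b_s\in\II^k_m$, for every admissible pair and every $f\in\II^k_m$.

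\begin{lem}\label{lem:principal}
There is an elliptic Fourier integral operator $F_1$, whose canonical transformation fixes $\Gamma$ pointwise, such that $F_1^{-1}P'F_1$ has principal symbol $p$ near $K$ and subprincipal symbol $\sub P$ on $\Gamma$.
\end{lem}

\begin{proof}
Solve $H_{p_s}b_s=\dot p$ near $K$, with $b_s\in\II^{k_0}_1$ real and supported over a compact subset of $M$. Let $\chi_s$ be the isotopy generated by $H_{b_s}$. It fixes $\Gamma$ pointwise, since $k_0\ge2$. Near $K$,
\[
\partial_s(p_s\circ\chi_s)=(\dot p-H_{p_s}b_s)\circ\chi_s=0,
\]
so $p'\circ\chi_1=p$.

Take a smooth family of symmetric $B_s\in\Psi^1(X)$ with compactly supported kernels, principal symbols $b_s$, and $\sub B_s=0$. The solution of $\partial_sF_s=-iB_sF_s$, $F_0=\Id$, is an elliptic quantization of $\chi_s$. Put $A_s=F_sF_1^{-1}P'F_1F_s^{-1}$, so that $\partial_sA_s=-i[B_s,A_s]$. By \eqref{comm}, both $\sigma(A_s)\circ\chi_s$ and $(\sub A_s)\circ\chi_s$ are independent of $s$. Hence $A_0$ has principal symbol $p'\circ\chi_1$ and subprincipal symbol $(\sub P')\circ\chi_1$.
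\end{proof}

\subsection{Lower-order terms argument}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
By Lemma~\ref{lem:principal}, we may assume that over a neighborhood $U'\subset U$ of $K$ the operator $P'-P$ has order $0$, with principal symbol $r_0$ vanishing on $\Gamma$. Choose open sets $U'\Supset U^0\Supset U^1\Supset\cdots$, all containing a fixed neighborhood $U^\infty$ of $K$.

After cutting off $r_0$, solve $H_pb=r_0$ over $U^0$ with $b\in\II^1_0$. Let $A_0$ have principal symbol $a_0=e^{-ib}$. Over $U^0$,
\[
\sigma_0(P'A_0-A_0P)=\tfrac1iH_pa_0+r_0a_0=0 .
\]
Suppose now that $j\ge1$, that $A=A_0+\dots+A_{j-1}$, and that $P'A-AP$ has order $-j$ over $U^{j-1}$, with principal symbol $r_j$. Adding to $A$ an operator $A_j\in\Psi^{-j}$ with principal symbol $a_0c_j$ changes $r_j$ to
\[
r_j+\tfrac1ia_0H_pc_j .
\]
Since $(-j,0)$ is admissible, we can make this vanish over $U^j$. An asymptotic sum $A\sim\sum A_j$ is elliptic over $U^\infty$, and $P'A-AP$ is smoothing there.
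\end{proof}

\section{Normal form argument}\label{sect:forms}

\subsection{The Lagrangian case}

\begin{lem}\label{lem:onto}
If $\lambda_-=0$ and $j>k\lambda_+$, then $\LL_V+j$ maps $\PP_k$ onto itself.
\end{lem}

\begin{proof}
Put $S_tf=e^{-jt}f\circ\hat\phi_{-t}$. On sections of $S^kTY$ this reads
\[
(S_tf)(y)=e^{-jt}(d\phi_t)^{\otimes k}f(\phi_{-t}y),
\]
so the operator norm $\|S_t\|_{C^0}$ decays exponentially. Fix $r$. Since $\lambda_-=0$, there is $\tau>0$ with $\|S_\tau\|_{C^0}\max\|d\phi_{-\tau}\|^l\le\frac12$ for all $l\le r$. The chain rule gives, in supremum norms,
\[
\|\nabla^lS_\tau f\|\le\tfrac12\|\nabla^lf\|+C\sum_{l'<l}\|\nabla^{l'}f\|,\qquad 0\le l\le r .
\]
This system of inequalities is triangular with diagonal $\frac12$, so $\|S_tf\|_{C^r}$ decays exponentially. As $r$ was arbitrary, $u=\int_0^\infty S_tf\,dt$ is smooth. It satisfies $(\LL_V+j)u=f$.
\end{proof}

To identify the invariants, we let operators act on the conormal distributions $\int_0^\infty e^{iz\zeta}c(y,\zeta)\,d\zeta$, with $c$ cut off near $\zeta=0$. Modulo smooth functions, $P_{V,a}$ acts on the full symbol $c$ by
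\begin{equation}\label{transport}
\TT_{V,a}=\tfrac1i(V-\zeta\partial_\zeta-1)+a .
\end{equation}

\begin{lem}\label{lem:invariants}
If an element of $P_{V,a}+\Psi^{-1}$ is equivalent to an element of $P_{V',a'}+\Psi^{-1}$, then \eqref{gauge} holds for some $g$ and $u$.
\end{lem}

\begin{proof}
Let $E,F,\chi$ give the equivalence. On principal symbols of conormal distributions, $F$ acts by $Jc=u_0\,(c\circ\chi^{-1})$, where $u_0$ is nonvanishing and homogeneous of degree $0$. Thus
\[
\TT_{V,a}Jc=\sigma(E)\,J\,\TT_{V',a'}c
\]
for every homogeneous $c$. Both sides are of first order in $c$, and homogeneous functions span the $1$-jets at each point. The identity therefore holds for all smooth $c$ on $Y'\times(0,\infty)$. So $J$ maps $\ker\TT_{V',a'}$ onto $\ker\TT_{V,a}$. It also commutes with $\zeta\partial_\zeta$.

Restriction to $\zeta=1$ identifies $\ker\TT_{V,a}$ with $C^\infty(Y)$, and turns $\zeta\partial_\zeta$ into $V+ia-1$. It turns $J$ into a map $f\mapsto u\,g^*f$. Here $u$ is nonvanishing, and $g$ is the diffeomorphism induced by $\chi^{-1}$ on bicharacteristics. Hence
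\[
(V+ia)(u\,g^*f)=u\,g^*\bigl((V'+ia')f\bigr)
\]
for all $f$, which is \eqref{gauge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Assume $\lambda_-=0$ and $\lambda_+<1$, put $p$ in the form \eqref{prenormal}, and take $k_0=N+1$. Every admissible pair satisfies $k-m>k\lambda_+$. By \eqref{graded} and Lemma~\ref{lem:onto}, the surjectivity hypothesis of Theorem~\ref{thm:det} holds.

Expand $h=v+h_2+\dots+h_N+O(|\theta|^{N+1})$ with $h_k\in\PP_k$, and let $A_k$ have principal symbol $h_k$. On $\Lambda_0$, the subprincipal symbol of a first order operator is a function of $y$ alone. We can therefore choose $a$ so that $P_{V,a}+\sum A_kD_z^{1-k}$ has the same subprincipal symbol as $P$ there. Theorem~\ref{thm:det} gives (2). If $\lambda_+<\frac12$, then $N=1$, which gives (1).

Condition \eqref{gauge} is necessary by Lemma~\ref{lem:invariants}. It is sufficient because it implies $P_{V,a}\circ u\,g^*=u\,g^*\circ P_{V',a'}$.
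\end{proof}

\begin{rmk}
Consider the scalar wave operator on a subextremal Kerr spacetime with rotation parameter $\mathsf a$ and horizon function $\Delta(r)$, at time frequency $\sigma$. In ingoing coordinates it is a nonvanishing multiple of
\[
D_r\bigl(\Delta D_r+2\mathsf aD_\varphi-2\sigma(r^2+\mathsf a^2)\bigr)+Q,
\]
where $Q$ is a second order operator on the sphere depending on $r$. Multiply by $(\Delta'(r_+)D_r)^{-1}$ and put $z=r-r_+$. The reduced field is a rotation, and the proof above gives the normal form
\[
zD_z+\kappa^{-1}(\Omega D_\varphi-\sigma)
\]
over the entire event horizon. Here $\Omega=\mathsf a/(r_+^2+\mathsf a^2)$ is the angular velocity, and $\kappa=\Delta'(r_+)/(2r_+^2+2\mathsf a^2)$ is the surface gravity.
\end{rmk}

\subsection{Submanifolds of radial points}\label{sect:radial}

\begin{proof}[Proof of Theorem~\ref{thm:radial}]
On $\Gamma$, the form $dp$ is a nonzero multiple of the canonical one-form. Since $p|_\Gamma=0$, the base of $\Gamma$ is isotropic. Isotropic submanifolds of equal dimension are locally contactomorphic \cite[Section 2.5]{Ge}. We may thus assume that $q$ is $dz$ over the origin and that
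\[
\Gamma=\{z=0,\ \theta=0,\ w=0,\ \zeta>0\},\qquad\theta=\eta/\zeta,\quad w=(x,\xi/\zeta),
\]
with $y$ small. Now $dp$ is a nonzero multiple of $dz$ on $\Gamma$. Up to an elliptic factor, then, $p=\zeta(z+h(y,\theta,w))$ with $h\in\II^2_0$. Formula \eqref{hamilton}, with $(y,x)$ in place of $y$, gives $H_py\in\II^1_0$ and
\[
H_pz=z,\qquad H_p\theta=\theta,\qquad H_pw=\mathsf A(y)w+\mathsf C(y)\theta\qquad\text{modulo }\II^2_0 .
\]
The $\nu_k$ are the eigenvalues of $\mathsf A(y)$. It follows that $H_p$ acts on $\GG^k_m$ as a vector bundle endomorphism, with eigenvalues $j+\gamma\cdot\nu-m$, where $j+|\gamma|=k$. Take $k_0=3$. For admissible pairs these eigenvalues are nonzero, by \eqref{nonres} with $j+1-m$ in place of $j$.

It remains to simplify the quadratic part of $h$. Let $b(y,\theta,w)\in\II^2_0$ be real, and let $g_t$ be its Hamilton flow in the variables $(y,\theta,w)$. We have $\{\zeta b,p\}=-\zeta(H_p-1)b$. So the time one flow of $H_{\zeta b}$, which fixes $\Gamma$, replaces $h$ by
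\[
h-\int_0^1\bigl((H_p-1)b\bigr)\circ g_t\,dt .
\]
We compute modulo $\II^3_0$. For $b=\theta\cdot\mathsf B(y)w$, the integral is $\theta\cdot\mathsf B\mathsf Aw$ plus a quadratic form in $\theta$. The matrix $\mathsf A$ is invertible, by \eqref{nonres} with $j=|\gamma|=1$. We can therefore remove the terms of $h$ bilinear in $\theta$ and $w$. For $b=\theta\cdot\mathsf B(y)\theta$, the integral is $b$, so we can next remove the terms quadratic in $\theta$. Neither step changes $\mathsf A$.

After quantizing these two maps, $h$ is a $y$-dependent quadratic form in $w$ modulo $\II^3_0$. This form determines $a_{kl}$, $b_{kl}$, and $c_{kl}$. Choose $a(y)$ to match the subprincipal symbols on $\Gamma$, and apply the local case of Theorem~\ref{thm:det}.
\end{proof}

\section{Obstruction argument}\label{sect:obstruction}

We first prove the converse of Lemma~\ref{lem:onto}.

\begin{prop}\label{prop:notonto}
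If $\lambda_->0$, $k\ge0$, and $j>k\lambda_+$, then $\LL_V+j$ does not map $\PP_k$ onto itself.
\end{prop}

The proof uses two results from smooth ergodic theory. The first is due to Schreiber, and the second is the stable manifold theorem of Pesin and Ruelle.

\begin{thm}[\cite{Sc}, \cite{Ru}]\label{thm:pesin}
Let $g$ be a smooth diffeomorphism of a closed manifold.
\begin{enumerate}
\item The limit $\lim_{l\to\infty}l^{-1}\log\max\|dg^l\|$ is the supremum of the top Lyapunov exponents of the ergodic invariant probability measures.
\item Suppose that such a measure has a negative exponent. For almost every $y_0$, there are an embedded $C^1$ disk $D$ of positive dimension through $y_0$ and constants $C,\lambda>0$ such that
\[
\dist(g^lx,g^ly_0)\le Ce^{-\lambda l}\dist(x,y_0),\qquad x\in D,\quad l\ge0 .
\]
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Proposition~\ref{prop:notonto}]
Suppose that the operator is onto. Since $j>k\lambda_+$, the quantity $e^{jt}|\hat\phi_t\theta|^k$ decays exponentially as $t\to-\infty$, for each $\theta\in T^*Y$. Thus $(\LL_V+j)u=f$ implies
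\begin{equation}\label{orbit}
e^{jT}u(\hat\phi_T\theta)=\int_{-\infty}^Te^{jt}f(\hat\phi_t\theta)\,dt .
\end{equation}
In particular the operator is injective. By the open mapping theorem, for each $r$ there are $r'$ and $C$ with
\begin{equation}\label{open}
\|u\|_{C^r}\le C\|(\LL_V+j)u\|_{C^{r'}} .
\end{equation}
Apply Theorem~\ref{thm:pesin}(1) to $\phi_{-1}$, and then (2) and Poincar\'e recurrence to $\phi_1$. We obtain a point $y_0$, recurrent for $\phi_1$, and a disk $D$ as in (2). In particular,
\begin{equation}\label{stable}
\dist(\phi_tx,\phi_ty_0)\le Ce^{-\lambda t},\qquad x\in D,\quad t\ge0 .
\end{equation}

\emph{Test functions.} In a flow box with coordinates $(\tau,\omega)$ and $V=\partial_\tau$, put $B_l=\{|\tau|,|\omega|\le l\tau_0\}$ for $l=1,2,3$. Let $x_1\in B_1$ be nonperiodic, and let $\theta_1\ne0$ be a covector at $x_1$. Choose $f\in\PP_k$ supported over $B_2$ so that the passage through $B_3$ which contains $t=0$ contributes exactly $1$ to $\int e^{jt}f(\hat\phi_t\theta_1)\,dt$. Let $\vartheta$ be smooth and supported in the unit ball, with $\vartheta(0)=1$. Set
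\[
f_\delta=\vartheta\bigl((\omega-\omega(x_1))/\delta\bigr)f,\qquad u_\delta=(\LL_V+j)^{-1}f_\delta .
\]
Then $\|f_\delta\|_{C^{r'}}=O(\delta^{-r'})$. For fixed $T_0>4\tau_0$, dominated convergence gives
\begin{equation}\label{test}
\lim_{\delta\to0}\int_{-\infty}^{T_0}e^{jt}f_\delta(\hat\phi_t\theta)\,dt=
\begin{cases}1&\text{if }\theta=\theta_1,\\0&\text{if $\theta$ does not lie over the orbit of $x_1$.}\end{cases}
\end{equation}

\emph{Case 1: $V(y_0)=0$.} Take $x_1\in D\setminus\{y_0\}$. Its orbit tends to $y_0$, so $x_1$ is neither fixed nor periodic. Choose a flow box around $x_1$ with $y_0\notin B_3$, and $T_0>4\tau_0$ with $\phi_tx_1\notin B_3$ for $t\ge T_0$.

The operator $\LL_V+j$ acts on each finite-dimensional space of jets at $y_0$. It is onto there, and hence injective. Since $f_\delta$ vanishes near $y_0$, the section $u_\delta$ is flat at $y_0$. By \eqref{stable}, the left side of \eqref{orbit} for $u_\delta$ and $\theta_1$ tends to $0$ as $T\to\infty$. The right side is constant for $T\ge T_0$, and so is zero. This contradicts \eqref{test}.

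\emph{Case 2: $V(y_0)\ne0$.} By recurrence, $d\phi_lV(y_0)=V(\phi_ly_0)$ does not tend to $0$, so $V(y_0)$ is not tangent to $D$. In a flow box centered at $y_0$, there is therefore a $C^1$ arc in $D\cap B_1$ on which $\omega$ is bi-Lipschitz.

Let $\Omega_l$ be the set of values of $\omega$ at the points $\phi_ty_0\in B_3$ with $0\le t\le l$. It has $O(l)$ elements, so the part of the arc where $\dist(\omega,\Omega_l)<l^{-3}$ has length $O(l^{-2})$. By the Borel--Cantelli lemma, almost every point $x$ of the arc satisfies
\begin{equation}\label{slow}
\dist(\omega(x),\Omega_l)\ge l^{-3}\quad\text{for all large integers }l .
\end{equation}
Each orbit meets the arc in a countable set. Hence there are infinitely many such points on distinct orbits.

Choose $C_0$ with $e^{jt}|\hat\phi_t\theta|^k\le Ce^{C_0t}|\theta|^k$ for $t\ge0$, and an integer $r\ge1$ with $r\lambda\ge C_0+1$. Let $J$ exceed the dimension of the space of $(r-1)$-jets of sections of $S^kTY$ at a point. Take points $x_1,\dots,x_J$ of the arc which satisfy \eqref{slow} and lie on distinct orbits, and take nonzero covectors $\theta_\mu$ at $x_\mu$.

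Put $\delta(T)=\frac12(T+1)^{-3}$. There is $T_0>4\tau_0$ such that, for all $\mu,\mu'$,
\begin{equation}\label{noreturn}
\phi_tx_\mu\notin B_2\cap\{|\omega-\omega(x_{\mu'})|\le\delta(T)\},\qquad T_0\le t\le T .
\end{equation}
Indeed, if this failed at a large $t$, then \eqref{stable} would give $\phi_ty_0\in B_3$ and
\[
|\omega(\phi_ty_0)-\omega(x_{\mu'})|\le\tfrac12(t+1)^{-3}+Ce^{-\lambda t}<\lceil t\rceil^{-3},
\]
contrary to \eqref{slow}. In particular no $x_\mu$ is periodic.

For large $T$, the points $\phi_Tx_\mu$ and $\phi_Ty_0$ lie well inside one chart of a fixed finite atlas. The $J$ functionals $u\mapsto u(\hat\phi_T\theta_\mu)$ are linearly dependent on the sections whose coefficients are polynomials of degree less than $r$ in this chart. Let $c_\mu(T)$ be the coefficients of a relation between them. After passing to a sequence $T\to\infty$ and relabeling, we may assume that $c_1(T)=1$ and $|c_\mu(T)|\le1$.

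Form $f_\delta$ and $u_\delta$ from $x_1$ and $\theta_1$, with $\delta=\delta(T)$. Taylor's formula at $\phi_Ty_0$, together with \eqref{stable} and \eqref{open}, gives
\[
\Bigl|\sum_\mu c_\mu(T)e^{jT}u_\delta(\hat\phi_T\theta_\mu)\Bigr|\le Ce^{(C_0-r\lambda)T}\|u_\delta\|_{C^r}\le Ce^{-T}T^{3r'}\longrightarrow0 .
\]
By \eqref{orbit} and \eqref{noreturn}, the same sum equals
\[
\sum_\mu c_\mu(T)\int_{-\infty}^{T_0}e^{jt}f_\delta(\hat\phi_t\theta_\mu)\,dt .
\]
This tends to $1$ by \eqref{test}, a contradiction.
\end{proof}

We next show that a failure of surjectivity excludes every equivalence with a model, including those far from the identity.

\begin{lem}\label{lem:classical}
Let $k\ge2$, let $f\in\PP_k$ be real, and put $h=v+f$. If an operator with principal symbol $\zeta(z+h)$ is equivalent along $\Lambda_0$ to a model $P_{V',a'}$, then $f\in(\LL_V+k-1)\PP_k$.
\end{lem}

\begin{proof}
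The slice $\{\zeta=1\}$ of the characteristic set is parametrized by $(y,\theta)$, and the canonical one-form restricts to it as $\theta\,dy-dh$. On the characteristic set, the canonical one-form annihilates the Hamilton vector field and is invariant under it. It is thus the pullback of its restriction to the slice under projection along bicharacteristics. The equivalence therefore induces a diffeomorphism $g$ between neighborhoods of the zero sections of $T^*Y$ and $T^*Y'$. It maps zero section to zero section, and
\begin{equation}\label{liouville}
g^*(\theta\,dy-dv')=\theta\,dy-dh .
\end{equation}
Composing with a cotangent lift, we may assume that $Y'=Y$ and that $g$ fixes the zero section pointwise.

The map $g(y,\theta)=(y',\theta')$ is symplectic, so $\partial\theta'/\partial\theta=\Id$ on the zero section. Locally it has a generating function $y\cdot\theta'+b(y,\theta')$, with
\[
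\theta=\theta'+\partial_yb,\qquad y'=y+\partial_{\theta'}b,\qquad b=O(|\theta'|^2).
\]
Then $\theta'dy'-\theta\,dy=d(\theta'\cdot\partial_{\theta'}b-b)$. By \eqref{liouville}, the globally defined function $S=g^*v'-h$ equals $\theta'\cdot\partial_{\theta'}b-b$. Comparing linear terms gives $v'=v$.

Suppose that $S=O(|\theta|^l)$ with $2\le l\le k$, and write its term of degree $l$ as $(l-1)b_l$, where $b_l\in\PP_l$. Then $b=b_l+O(|\theta|^{l+1})$ in each chart, and Taylor expansion gives $g^*v-v=-H_vb_l+O(|\theta|^{l+1})$. Since $S=g^*v-v-f$, we find
\[
(\LL_V+l-1)b_l=\begin{cases}0&\text{if }l<k,\\-f&\text{if }l=k.\end{cases}
\]
If $l=k$ we are done. If $l<k$, the Lie derivative of $\theta\,dy-dv$ along $H_{b_l}$ is $d\bigl((\LL_V+l-1)b_l\bigr)=0$. So the flow $g_t$ of $H_{b_l}$ preserves this form, fixes the zero section, and satisfies $g_t^*v=v+t(l-1)b_l$. Replacing $g$ by $g_{-1}\circ g$ preserves \eqref{liouville}, and changes $S$ to
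\[
S-(l-1)g^*b_l=O(|\theta|^{l+1}).
\]
Starting from $l=2$, we reach $l=k$ after finitely many steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(1) If $V$ is nonresonant, then \eqref{graded} shows that Theorem~\ref{thm:det} applies with $k_0=2$. As in the proof of Theorem~\ref{thm:normal}, every operator with reduced field $V$ is then equivalent to some $P_{V,a}$.

Conversely, let $V$ be rigid. Lemma~\ref{lem:classical}, applied to real and imaginary parts, shows that $\LL_V+k-1$ maps $\PP_k$ onto itself for $k\ge2$. Next let $f\in C^\infty(Y)$. The operator $P_f=P_{V,0}+f(y)D_z^{-1}$ is equivalent to a model. By Lemma~\ref{lem:invariants} and the last part of Theorem~\ref{thm:normal}, it is equivalent to $P_{V,0}$.

By \eqref{transport}, $P_{V,0}$ microlocally annihilates the conormal distribution with symbol $\zeta^{-1}$. So $P_f$ annihilates one with symbol $\sum_{l\ge0}c_l(y)\zeta^{-1-l}$, where $c_0$ has no zeros. The first two transport equations are
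\[
Vc_0=0,\qquad\tfrac1i(V+1)c_1+fc_0=0 .
\]
They give $f=i(V+1)(c_1/c_0)$. Thus $V+1$ maps $\PP_0$ onto itself, and Proposition~\ref{prop:notonto} forces $\lambda_-=0$.

(2) By (1), it suffices to show that the third condition implies nonresonance. Let $j\ge1$ and $k\le j+1$. If $k\le j$, or if $k=j+1>N$, then $j>k\lambda_+$ and Lemma~\ref{lem:onto} applies. The remaining pairs are those in the third condition.

(3) If $k>N$, then $k-1>k\lambda_+$. Proposition~\ref{prop:notonto} gives a real $f\in\PP_k$ outside the range of $\LL_V+k-1$, and Lemma~\ref{lem:classical} applies.

(4) Let $\tau$ be the fiber variable on $T^*S^1$. Then
\[
\PP_k(Y\times S^1)=\bigoplus_{l\le k}\tau^{k-l}C^\infty(S^1;\PP_l(Y)),
\]
and $\LL_{V\oplus0}$ acts on each summand as $\LL_V$. If $V\oplus0$ is rigid, then (1) with $k=j+1$ shows that $\LL_V+j$ maps $\PP_l(Y)$ onto itself for all $l\le j+1$. So $V$ is nonresonant.

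Conversely, a continuous surjection of Fr\'echet spaces remains surjective after taking the completed tensor product with the nuclear space $C^\infty(S^1)$ \cite[Chapters 43, 44, and 50]{Tr}. Hence if $V$ is nonresonant, so is $V\oplus0$, which is then rigid by (1).
\end{proof}

\begin{rmk}
Both ends of the interval $[0,\frac12)$ are already sharp on $Y=\R/2\pi\Z$. The field $V=\epsilon\sin y\,\partial_y$ has $\lambda_\pm=\epsilon$, so it is not rigid for any $\epsilon>0$.

For the other end, take $V=c(y)\partial_y$ with $c=\frac14\sin y\,(1+\cos y)$. The ergodic measures are the point masses at $0$ and $\pi$, with exponents $\frac12$ and $0$. Thus $\lambda_-=0$ and $\lambda_+=\frac12$. The function
\[
(\LL_V+1)(b(y)\theta^2)=(cb'-2c'b+b)\,\theta^2
\]
always vanishes at $y=0$, so it never equals $\theta^2$. By Lemma~\ref{lem:classical}, the operator $zD_z+c(y)D_y+D_y^2D_z^{-1}$ is not equivalent to a model. The extra terms in Theorem~\ref{thm:normal}(2) are therefore needed already at $\lambda_+=\frac12$.
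\end{rmk}

\end{document}
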